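\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\GL}{{\rm GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\ovl}{\overline}

\title[Uniqueness of semisimplification]
{Uniqueness of semisimplification for subgroups of reductive algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any field, $G$ a reductive $k$-group which need not be connected,
and $H$ a subgroup of $G$ which need not be defined over $k$. Bate, Martin and
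R\"ohrle showed, by means of geometric invariant theory over $k$, that the
$k$-semisimplifications of $H$ lie in a single $G(k)$-conjugacy class. We give
a short direct proof. Two R-parabolic $k$-subgroups share a maximal $k$-torus,
the two Levi projections determined by this torus commute, and on a subgroup
that is $G$-completely reducible over $k$ each projection is conjugation by a
$k$-point. No invariant theory is needed. The argument shows that the
projections themselves, as homomorphisms from $H$ to $G$, are
$G^0(k)$-conjugate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this note is to give a direct proof of a Jordan--H\"older
theorem for subgroups of a possibly non-connected reductive group $G$ over an
arbitrary field $k$. Extending a construction of Serre \cite[\S 3.2.4]{serre},
Bate, Martin and R\"ohrle \cite{BMR:ss} attach to each subgroup $H$ of $G$
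certain subgroups, its \emph{$k$-semisimplifications}, which are
$G$-completely reducible over $k$. Their main theorem
\cite[Thm.~4.5]{BMR:ss} says that these are all $G(k)$-conjugate. Statements
of this kind are what allow one to speak of \emph{the} semisimplification of a
$G$-valued Galois representation; see, e.g., \cite{quast} and \cite{PQ}.

The argument is easiest to see for a subgroup $H$ of $\GL_n(k)$. Suppose that
$F$ and $F'$ are filtrations of $V=k^n$ by $H$-submodules, and that the graded
modules $\gr_F V$ and $\gr_{F'} V$ are semisimple. Each filtration induces a
filtration on the graded module of the other, and
\begin{equation}
\label{eqn:gr}
 \gr_F V\;\cong\; \gr_{F'}\gr_F V\;\cong\; \gr_F\gr_{F'} V\;\cong\; \gr_{F'} V.
\end{equation}
The outer isomorphisms hold because every filtration of a semisimple module
splits. The middle one is the Zassenhaus Lemma. In a basis adapted to both
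filtrations it becomes obvious: passing to either graded module erases a
certain set of matrix entries, and the order of the two erasures is
immaterial.

For general $G$, a filtration is replaced by an R-parabolic $k$-subgroup, and
the passage to the graded module by the projection onto an R-Levi subgroup. An
adapted basis is replaced by a maximal $k$-torus lying in both R-parabolic
subgroups. We show in Section~\ref{sec:cochar} that the two projections
determined by such a torus commute, which accounts for the middle of
\eqref{eqn:gr}. Section~\ref{sec:Gcr} accounts for the two ends, and the result
(Theorem~\ref{thm:main}) then follows in a few lines. Beyond the basic
properties of R-parabolic subgroups, we quote only three textbook facts about
tori, listed as (T1)--(T3) below.

To our knowledge, the only earlier proof in this generality is the original
one. It first replaces the given R-parabolic subgroups by ones coming from
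$k$-defined cocharacters. It then encodes $H$ in a generic tuple, using an
embedding of $G$ in some $\GL_n$, and expresses complete reducibility in terms
of cocharacter-closed orbits \cite[Thm.~9.3]{cochar}. Finally it applies the
Rational Hilbert--Mumford Theorem \cite[Thm.~1.3]{cochar} and returns from
tuples to subgroups by a descending chain argument. We need none of these
steps. A second approach works with a parabolic subgroup that is minimal
subject to containing $H$. It is due to Serre \cite[Prop.~3.3]{serre} for
connected $G$ and $H\subseteq G(k)$, and to Quast \cite[Prop.~2.15]{quast} for
non-connected $G$ over an algebraically closed field. Quast also starts from a
common maximal torus, and goes on to construct a common R-Levi subgroup from
the structure of the intersection of the two R-parabolic subgroups. We need no
common R-Levi subgroup, and so no minimality hypothesis.

The idea of comparing two limits by passing to a common further limit is not
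new. For a point of an affine $G$-variety it is due to Bate, Herpel, Martin
and R\"ohrle, who use it to prove the Rational Hilbert--Mumford Theorem; see
\cite[Lem.~2.7, Thm.~4.3]{cochar}. Our contribution is to apply it to the
Levi projections themselves. This treats all elements of $H$ at once, and the
cocharacters involved do not have to be defined over $k$.

\section{Cocharacters and Levi projections}
\label{sec:cochar}

Our conventions are those of \cite{borel} and \cite{BMR:ss}. Varieties are
identified with their sets of points over an algebraic closure $\ovl{k}$ of
$k$, and $k_s$ is the separable closure of $k$ in $\ovl{k}$. Throughout, $G$ is
a linear algebraic $k$-group whose identity component $G^0$ is reductive.
Subgroups are closed, but they are assumed to be defined over $k$ only when we
call them $k$-subgroups. A \emph{maximal $k$-torus} is a maximal torus that is
defined over $k$. The group
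$\Gamma={\rm Aut}(\ovl{k}/k)={\rm Gal}(k_s/k)$ acts on $G$, and its fixed
points in $G(k_s)$ form $G(k)$. It acts by abstract group automorphisms which
are homeomorphisms and preserve unipotence, so it stabilizes the unipotent
radical $R_u(K)$ of any $k$-subgroup $K$.

Write $Y(K)$ for the set of cocharacters, over $\ovl{k}$, of a subgroup $K$.
The group $G$ acts on $Y(G)$ by $(g\cdot\lambda)(a)=g\lambda(a)g^{-1}$. If a
morphism $\phi\colon {\mathbb G}_m\to G$ extends to ${\mathbb A}^1$, then
$\lim_{a\to 0}\phi(a)$ denotes the value of the extension at $0$. If $\phi$ is
defined over $k_s$ then this limit is a $k_s$-point, because
$k_s[a,a^{-1}]\cap\ovl{k}[a]=k_s[a]$. For $\lambda\in Y(G)$, let $P_\lambda$ be
the set of those $x\in G$ for which
$$
 c_\lambda(x):=\lim_{a\to 0}\lambda(a)x\lambda(a)^{-1}
$$
exists, and let $L_\lambda$ be the centralizer of $\Im(\lambda)$ in $G$. A
subgroup $P$ of the form $P_\lambda$ is called \emph{R-parabolic}, and its
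\emph{R-Levi subgroups} are the groups $L_\lambda$ with $P_\lambda=P$. Recall
from \cite[\S 6]{BMR} that $P_\lambda$ is a closed subgroup, that
$P_\lambda^0$ is parabolic in $G^0$, that
$P_\lambda=L_\lambda\ltimes R_u(P_\lambda)$, and that $c_\lambda$ is the
projection onto the first factor, a homomorphism of algebraic groups. Clearly
$P_{g\cdot\lambda}=gP_\lambda g^{-1}$ and
$L_{g\cdot\lambda}=gL_\lambda g^{-1}$.

Thus $c_\lambda$ depends only on the pair $(P,L)=(P_\lambda,L_\lambda)$, and we
also denote it by $c_{P,L}$. For $u\in R_u(P)$ and $x\in P$ we have
\begin{equation}
\label{eqn:conj}
 c_{u\cdot\lambda}(x)=u\,c_\lambda(x)\,u^{-1},
\end{equation}
since both sides lie in $uLu^{-1}$ and are congruent to $x$ modulo $R_u(P)$.

We use the following classical facts.
\begin{itemize}
\item[(T1)] The maximal tori of a linear algebraic group are conjugate
\cite[11.3]{borel}.
\item[(T2)] Every linear algebraic $k$-group has a maximal $k$-torus
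\cite[18.2]{borel}. Every $k$-torus splits over $k_s$, so its cocharacters are
defined over $k_s$ \cite[8.11]{borel}.
\item[(T3)] Any two parabolic $k$-subgroups of a connected reductive $k$-group
contain a common maximal $k$-torus of that group \cite[4.18]{BT},
\cite[20.7]{borel}.
\end{itemize}
(The usual form of (T3) is that the intersection contains the centralizer of a
maximal $k$-split torus. This centralizer is a $k$-subgroup of maximal rank, so
(T2) gives the form above.) Applied to identity components, (T3) shows that any
two R-parabolic $k$-subgroups of $G$ contain a common maximal $k$-torus of $G$.

Our first lemma is the counterpart for projections of \cite[Lem.~2.7]{cochar};
cf.\ also \cite[\S 2.1]{edifices}.

\begin{lem}
\label{lem:commute}
Let $T$ be a torus of $G$, let $\lambda,\mu\in Y(T)$ and let
$x\in P_\lambda\cap P_\mu$. Then $c_\lambda(x)\in P_\mu$,
$c_\mu(x)\in P_\lambda$ and $c_\mu(c_\lambda(x))=c_\lambda(c_\mu(x))$.
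\end{lem}

\begin{proof}
Since $\Im(\lambda)\subseteq L_\mu$, the elements $\lambda(a)x\lambda(a)^{-1}$
lie in the closed subgroup $P_\mu$, and hence so does their limit
$c_\lambda(x)$. Likewise $c_\mu(x)\in P_\lambda$. As $c_\mu$ is a homomorphism
of algebraic groups that fixes each $\lambda(a)$, we get
\[
 c_\mu(c_\lambda(x))
 =\lim_{a\to 0}c_\mu\bigl(\lambda(a)x\lambda(a)^{-1}\bigr)
 =\lim_{a\to 0}\lambda(a)c_\mu(x)\lambda(a)^{-1}
 =c_\lambda(c_\mu(x)). \qedhere
\]
\end{proof}

The second lemma is a form of the standard fact that the R-Levi $k$-subgroups
of an R-parabolic $k$-subgroup are rationally conjugate
\cite[Lem.~2.5(iii)]{GIT}. We include a proof.

\begin{lem}
\label{lem:levi}
Let $P$ be an R-parabolic $k$-subgroup of $G$ and let $T$ be a maximal
$k$-torus of $P$.
\begin{itemize}
\item[(i)] There exists $\lambda\in Y(T)$ such that $P=P_\lambda$.
\item[(ii)] For any such $\lambda$ and any R-Levi $k$-subgroup $L$ of $P$, there
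exists $u\in R_u(P)(k)$ such that $c_\lambda(x)=u\,c_{P,L}(x)\,u^{-1}$ for all
$x\in P$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Write $P=P_\nu$. By (T1), some $P$-conjugate of $\nu$ belongs to $Y(T)$.
Since $P=R_u(P)L_\nu$ and $L_\nu$ fixes $\nu$, this conjugate is $u\cdot\nu$
for some $u\in R_u(P)$, and $P_{u\cdot\nu}=P$.

(ii). Choose $\nu$ with $(P,L)=(P_\nu,L_\nu)$, and let $u$ be as in (i). The
projections $c_\lambda$ and $c_{u\cdot\nu}$ have the same kernel $R_u(P)$, and
they commute by Lemma~\ref{lem:commute}. Therefore
$$
 c_\lambda=c_\lambda\circ c_{u\cdot\nu}=c_{u\cdot\nu}\circ c_\lambda
 =c_{u\cdot\nu},
$$
and \eqref{eqn:conj} gives the required formula.

It remains to see that $u$ is a $k$-point. The torus $\Im(\nu)$ is central in
$L$, so it lies in every maximal torus of $L$. By (T2), both $\nu$ and
$u\cdot\nu$ are therefore defined over $k_s$, whence
$$
 u=u\,c_\nu(u^{-1})=\lim_{a\to 0}\,(u\cdot\nu)(a)\,\nu(a)^{-1}\in G(k_s).
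$$
Now let $\gamma\in\Gamma$ and put $v=\gamma(u)\in R_u(P)$. The torus $u^{-1}Tu$
contains $\Im(\nu)$, so it lies in $L$. Since $T$ and $L$ are $\Gamma$-stable,
$v^{-1}Tv$ lies in $L$ too. Hence $u^{-1}tu=c_{P,L}(t)=v^{-1}tv$ for all
$t\in T$. So $uv^{-1}$ centralizes $T$, and thus
$uv^{-1}\in L_\lambda\cap R_u(P)=\{1\}$. This shows that $\Gamma$ fixes $u$, so
$u\in G(k)$.
\end{proof}

\section{$G$-complete reducibility}
\label{sec:Gcr}

The following notion goes back to Serre \cite{serre}; we use it in the
generality of \cite[Def.~3.1]{BMR:ss}.

\begin{defn}
\label{defn:Gcr}
A subgroup $K$ of $G$ is \emph{$G$-completely reducible over $k$} ($G$-cr over
$k$) if every R-parabolic $k$-subgroup of $G$ containing $K$ has an R-Levi
$k$-subgroup containing $K$.
\end{defn}

Conjugation by an element of $G(k)$ permutes the pairs consisting of an
R-parabolic $k$-subgroup and one of its R-Levi $k$-subgroups, so it preserves
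this property. Complete reducibility enters our proof only through the next
observation, which also underlies the easy direction of
\cite[Thm.~9.3]{cochar}.

\begin{lem}
\label{lem:cr}
Let $P$, $T$ and $\lambda$ be as in Lemma~\ref{lem:levi}, and let $K$ be a
subgroup of $P$ that is $G$-cr over $k$. Then there exists $u\in R_u(P)(k)$ such
that $c_\lambda(x)=uxu^{-1}$ for all $x\in K$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:levi}(ii) to an R-Levi $k$-subgroup $L$ of $P$ containing
$K$, and note that $c_{P,L}$ fixes $K$ pointwise.
\end{proof}

\section{$k$-semisimplification}
\label{sec:ss}

We recall \cite[Def.~4.1]{BMR:ss}.

\begin{defn}
\label{defn:ss}
Suppose that $H$ is a subgroup of $G$, that $P$ is an R-parabolic $k$-subgroup
containing $H$, and that $L$ is an R-Levi $k$-subgroup of $P$. If $c_{P,L}(H)$
is $G$-cr over $k$, then it is called a \emph{$k$-semisimplification of $H$},
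and $(P,L)$ is said to \emph{yield} it.
\end{defn}

We can now prove the theorem. Its last sentence is \cite[Thm.~4.5]{BMR:ss}.

\begin{thm}
\label{thm:main}
Suppose that $(P,L)$ and $(Q,M)$ both yield $k$-semisimplifications of a
subgroup $H$ of $G$. Then there exists $g\in G^0(k)$ such that
$$
 c_{Q,M}(h)=g\,c_{P,L}(h)\,g^{-1}\quad\text{for all } h\in H.
$$
In particular, all $k$-semisimplifications of $H$ are conjugate under $G(k)$.
\end{thm}

\begin{proof}
For homomorphisms $f,f'\colon H\to G$, write $f\sim f'$ if there exists
$g\in G^0(k)$ such that $f'(h)=gf(h)g^{-1}$ for all $h\in H$. This is an
equivalence relation. By (T3), $P\cap Q$ contains a maximal $k$-torus $T$ of
$G$. By Lemma~\ref{lem:levi}(i), $P=P_\lambda$ and $Q=P_\mu$ for some
$\lambda,\mu\in Y(T)$. We claim that, on $H$,
$$
 c_{P,L}\;\sim\; c_\lambda\;\sim\; c_\mu\circ c_\lambda
 \;=\; c_\lambda\circ c_\mu\;\sim\; c_\mu\;\sim\; c_{Q,M}.
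$$
Since $H\subseteq P\cap Q$, Lemma~\ref{lem:commute} gives
$c_\lambda(H)\subseteq Q$, $c_\mu(H)\subseteq P$ and the equality in the
middle. The first equivalence is Lemma~\ref{lem:levi}(ii). It shows that
$c_\lambda(H)$ is $G(k)$-conjugate to $c_{P,L}(H)$, and hence is $G$-cr over
$k$. The second equivalence is then Lemma~\ref{lem:cr}, applied to the subgroup
$c_\lambda(H)$ of $Q=P_\mu$. The other two follow by symmetry.
\end{proof}

\begin{rem}
In \cite[Def.~4.1]{BMR:ss} it is noted that one may equivalently require
$c_{P,L}(H)$ to be $L$-cr over $k$. Our proof covers this form of the
definition too, with no appeal to the equivalence. Indeed, by
Lemma~\ref{lem:levi}(ii) the pair $(L_\lambda,c_\lambda(H))$ is
$G(k)$-conjugate to $(L,c_{P,L}(H))$. So $L_\lambda$ is a reductive $k$-group
containing $T$, and $c_\lambda(H)$ is $L_\lambda$-cr over $k$. The R-parabolic
subgroup of $L_\lambda$ attached to $\mu$ is $L_\lambda\cap Q$. It is defined
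over $k_s$ because $\mu$ is \cite[Lem.~2.5(i)]{GIT}, and it is
$\Gamma$-stable, so it is defined over $k$. Now Lemma~\ref{lem:cr}, applied in
$L_\lambda$ instead of $G$, gives $c_\lambda\sim c_\mu\circ c_\lambda$. The
rest of the proof is unchanged.
\end{rem}

\begin{rems}
(a) If $G$ is not connected, then an R-parabolic $k$-subgroup need not come
from a $k$-defined cocharacter \cite[Rem.~2.4]{GIT}. This is the reason for the
Galois averaging in \cite[Lem.~4.4]{BMR:ss}. The difficulty does not arise
above, where $T$ is defined over $k$ but $\lambda$ and $\mu$ need not be.

(b) The proof uses neither that $H$ is closed nor that it is a group. If
Definitions~\ref{defn:Gcr} and~\ref{defn:ss} are read for arbitrary subsets of
$G$, then Theorem~\ref{thm:main} holds for these as well. In particular, it
applies to the image of any homomorphism $\rho$ from an abstract group to $G$,
and it shows that $c_{P,L}\circ\rho$ and $c_{Q,M}\circ\rho$ are
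$G^0(k)$-conjugate.

(c) The same proof gives the uniqueness of $k$-semisimplifications of Lie
subalgebras of $\Lie(G)$, which is obtained for connected $G$ in
\cite[\S 5]{Lie} by geometric invariant theory. One replaces each projection by
its differential. Lemma~\ref{lem:levi}(ii) can simply be differentiated. The
proof of Lemma~\ref{lem:commute} applies to
$x\in\Lie(P_\lambda)\cap\Lie(P_\mu)$, because
$dc_\lambda(x)=\lim_{a\to 0}{\rm Ad}(\lambda(a))(x)$ and the linear map
$dc_\mu$ commutes with each ${\rm Ad}(\lambda(a))$.
\end{rems}

\begin{thebibliography}{99}

\bibitem{Lie}
M.~Bate, S.~B\"ohm, B.~Martin, G.~R\"ohrle, L.~Voggesberger,
\emph{Complete reducibility for Lie subalgebras and semisimplification},
Eur. J. Math. \textbf{9} (2023), Paper No.~116.

\bibitem{cochar}
M.~Bate, S.~Herpel, B.~Martin, G.~R\"ohrle,
\emph{Cocharacter-closure and the rational Hilbert--Mumford Theorem},
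Math. Z. \textbf{287} (2017), 39--72.

\bibitem{BMR}
M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{A geometric approach to complete reducibility},
Invent. Math. \textbf{161} (2005), 177--218.

\bibitem{BMR:ss}
M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{Semisimplification for subgroups of reductive algebraic groups},
Forum Math. Sigma \textbf{8} (2020), Paper No.~e43.

\bibitem{edifices}
M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{Edifices: building-like spaces associated to linear algebraic groups},
arXiv:2305.11770.

\bibitem{GIT}
M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange,
\emph{Closed orbits and uniform $S$-instability in geometric invariant theory},
Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673.

\bibitem{borel}
A.~Borel,
\emph{Linear algebraic groups}, 2nd ed.,
Graduate Texts in Mathematics \textbf{126}, Springer-Verlag, 1991.

\bibitem{BT}
A.~Borel, J.~Tits,
\emph{Groupes r\'eductifs},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{27} (1965), 55--151.

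\bibitem{PQ}
V.~Pa\v{s}k\={u}nas, J.~Quast,
\emph{On local Galois deformation rings: generalised reductive groups},
arXiv:2404.14622.

\bibitem{quast}
J.~Quast,
\emph{Deformations of $G$-valued pseudocharacters},
arXiv:2310.14886.

\bibitem{serre}
J-P.~Serre,
\emph{Compl\`ete r\'eductibilit\'e},
S\'eminaire Bourbaki 2003/2004, Exp.~932,
Ast\'erisque \textbf{299} (2005), 195--217.

\end{thebibliography}

\end{document}
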